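\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref,theorem}

\def\L{{\mathbf{L}}}
\def\bM{{\mathbf{M}}}
\def\bV{{\mathbb{V}}}
\def\cO{\mathcal{O}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cJ{\mathcal{J}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cV{\mathcal{V}}
\def\Pic{\mathrm{Pic}}
\def\Sym{\mathrm{Sym}}
\def\ch{{\rm ch}}
\def\rk{\mathop{\rm rk}}
\def\gon{{\rm gon}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\qed{{\hfill $\Diamond$} \bigskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
{\theorembodyfont{\rmfamily}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
}

\title{The Laughlin vector bundle for any number of particles: Chern character and stability}
\author{Claude}
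\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Laughlin states of $N$ particles on a closed Riemann surface $C$ of genus~$g$ form a vector bundle over the Picard group of~$C$. Klevtsov and Zvonkine computed its Chern character for $N>2g-1$. We remove this assumption. Our range of magnetic fluxes is the largest one in which the higher direct images vanish, as soon as $N$ is at least the gonality of~$C$. For a general curve we go past this range and obtain a different, determinantal, formula.

We then prove that, on a general curve of genus $g\geq 2$, the Laughlin bundle is slope stable for every filling fraction $1/b<1$, every number of particles and every number of quasi-holes. Thus its Hall conductance is a strict lower bound for that of every subsheaf of smaller rank, and it carries a unique Hermite--Einstein connection. We determine exactly when this connection is projectively flat. The main tool is an exact sequence obtained by pinching off one handle of the surface.
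\end{abstract}

\section{Introduction: from the Hall conductance to stable bundles}

\subsection{Laughlin states}

Let $C$ be a closed Riemann surface of genus $g\geq 1$. A magnetic field of total flux~$d$ is modelled by a holomorphic line bundle $L$ of degree~$d$. Fix integers $N\geq1$ and $b\geq 1$. A {\em Laughlin state} of $N$ particles at filling fraction $1/b$ is a holomorphic section of $L^{\boxtimes N}$ over $C^N$ that vanishes to order at least~$b$ on the diagonals, and is symmetric for even~$b$ and antisymmetric for odd~$b$~\cite{Lau}. These states are the sections of a line bundle $\L_b$ on the symmetric power $S^NC$, see~\cite{KZ}. The integer
$$
p=d-b(N+g-1)
$$
is called the number of quasi-holes. We allow it to be negative.

Changing the Aharonov--Bohm fluxes through the handles moves $L$ in $\Pic^d(C)$. Choose a universal line bundle on $C\times\Pic^d(C)$ whose first Chern class vanishes on ${\rm point}\times \Pic^d(C)$. Then $\L_b$ becomes a line bundle on $S^NC\times \Pic^d(C)$. If $\pi$ is the second projection, the {\em Laughlin bundle} is
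$$
V=R^0\pi_*\L_b .
$$

\subsection{The Hall conductance of a subsheaf}

Let $\theta$ be the theta class of $\Pic^d(C)$. For a nonzero torsion-free sheaf $F$ put
$$
\nu(F)=-\frac{c_1(F)\cdot\theta^{g-1}}{\rk F\cdot\theta^g}.
$$
The Hall conductance of the Laughlin states is $c_1(V)/\rk V=-\nu(V)\,\theta$. One can ask whether a smaller holomorphic family of states may have a smaller conductance. The bundle $V$ is {\em stable} if $\nu(F)>\nu(V)$ for all subsheaves with $0<\rk F<\rk V$, and {\em semistable} if the weak inequality holds.

By the Uhlenbeck--Yau theorem~\cite{UY}, a stable bundle has a unique Hermite--Einstein connection. This is the Chern connection of a hermitian metric whose curvature becomes a constant scalar after contraction with the flat K\"ahler form representing~$\theta$. Projective flatness asks the curvature to be scalar before the contraction. So stability provides a substitute for projective flatness when the Chern classes forbid the latter.

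\subsection{Prior state of the art}

\paragraph{A. The Chern character.} Klevtsov and Zvonkine~\cite[Theorems 1 and 2]{KZ} proved that $R^i\pi_*\L_b=0$ for $i\geq1$ and computed $\ch(V)$, under the assumptions
$$
N>2g-1,\qquad p\geq g-N.
$$
The formula had been announced in~\cite{KZ0}. In this range it gives the Wen--Niu degeneracy~$b^g$ for $p=0$~\cite{WN} and the Wen--Zee rule that there are no states for $p<0$~\cite{WZ}. Their proof applies the Grothendieck--Riemann--Roch formula to $S^NC$, viewed as a projective bundle over the Jacobian, and they suggest that some of the results may hold for smaller~$N$. The computation has since been extended to multilayer states~\cite{AD} and to the space of positions of the quasi-holes~\cite{DK}. For $p=0$ and large~$N$ the bundle is described by factors of automorphy in~\cite{Eum}.

\paragraph{B. Vanishing for small $N$.} Vanishing theorems for $\L_b$ appear in the theory of Gaussian maps when $N=2$~\cite{BEL}, and in that of secant varieties when $b=2$~\cite{ENP}. Our proof of vanishing adapts an argument of Pareschi and Popa~\cite{PP}.

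\paragraph{C. Stability.} For $N=1$ the Laughlin bundle is a Picard bundle. It is stable on every curve, by Kempf~\cite{Kempf} for $d=2g-1$ and by Ein and Lazarsfeld~\cite{EL} for $d\geq 2g$. For $b=1$ it is an exterior power of a Picard bundle, hence semistable. For $p=0$ and $N\geq g$ it is the Fourier transform of an ample line bundle, which is known to be stable~\cite[Prop.~3.2]{Popa}. We know of no earlier treatment of arbitrary $N$, $b$ and~$p$.

\subsection{Main mathematical results}

\subsubsection{Any number of particles}

We say that {\em vanishing holds} if $R^i\pi_*\L_b=0$ for all $i\geq 1$. By base change, this means that $H^i(S^NC,\L_b)=0$ for all $i\geq1$ and all $L\in\Pic^d(C)$. It implies that $V$ is locally free. Recall that the gonality $\gon(C)$ is the least degree of a map $C\to\P^1$, and that $\gon(C)\leq (g+3)/2$.

\begin{theorem}[Vanishing]\label{thm:van}
Let $C$ be any curve and $N\geq 1$.
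\begin{enumerate}
\item[(i)] For $b=1$, vanishing holds if and only if $d\geq 2g-1$.
\item[(ii)] For $b\geq2$, vanishing holds if $p\geq\min(-1,\,g-N)$.
\item[(iii)] If $N\geq \gon(C)$, the condition in (ii) is also necessary.
\end{enumerate}
\end{theorem}

The assumption in (iii) cannot be weakened, see Remark~\ref{Rem:gon}. For fixed $b$ and $p$, put
\begin{equation}\label{Eq:R}
R_{N,g}=[z^N]\,\frac{(1+(b-1)z)^g}{(1-z)^{p+1}}
=\sum_{k=0}^g\binom gk\binom{N-g+p}{N-k}b^k .
\end{equation}
Here $\binom xj=x(x-1)\cdots(x-j+1)/j!$ for $j\geq0$, even when $x$ is negative, and $\binom xj=0$ for $j<0$. The second equality follows from $1+(b-1)z=(1-z)+bz$.

\begin{theorem}[Chern character]\label{thm:ch}
For every curve and all $N$, $b$, $d$, we have
$$
\sum_i(-1)^i\,\ch_m(R^i\pi_*\L_b)=R_{N-m,\,g-m}\,\frac{(-\theta)^m}{m!},\qquad 0\leq m\leq g.
$$
Whenever vanishing holds, this class is $\ch_m(V)$.
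\end{theorem}

In the range of~\cite{KZ} this is their formula. Two cases with $b\geq 2$ deserve a comment.

\paragraph{The case $p=0$.} The rank is $\sum_{k\leq N}\binom gk(b-1)^k$. Thus the Wen--Niu degeneracy $b^g$ holds if and only if $N\geq g$.

\paragraph{The case $p=-1$.} The rank is $\binom gN(b-1)^N$. For $N>g$ there are no states for any $p<0$, because $S^NC$ is covered by lines on which $\L_b$ has degree~$p$. Thus the Wen--Zee rule holds if and only if $N>g$.

\subsubsection{Stability}

\begin{theorem}[Stability]\label{thm:stab}
Let $g\geq2$, $N\geq1$, $b\geq 2$ and $p\geq-1$, and assume that $R_{N,g}\neq0$. Then $V$ is stable for a general curve $C$ of genus~$g$. In other words, every subsheaf $F\subset V$ with $0<\rk F<\rk V$ satisfies
$$
\nu(F)>\frac{R_{N-1,\,g-1}}{R_{N,g}}.
$$
For every curve of genus $g$, the only endomorphisms of $V$ are the scalars.
\end{theorem}

Here ``general'' refers to a dense Zariski open subset of the moduli space. On a very general curve all these bundles are therefore stable at once. For $b=1$, $d\geq 2g-1$ and $p\geq 0$, we prove stability on every curve of genus $g\geq2$ in Lemma~\ref{Lem:hol}.

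\begin{corollary}\label{Cor:flat}
With the numerical assumptions of Theorem~\ref{thm:stab}, the Laughlin bundle of a general curve has a unique Hermite--Einstein connection. On any curve, $V$ admits a projectively flat connection if and only if
\begin{equation}\label{Eq:flat}
p=0,\ N\geq g\qquad\mbox{or}\qquad p=-1,\ N=g.
\end{equation}
In these two cases the Hermite--Einstein connection is projectively flat.
\end{corollary}

The obstruction to flatness is the Chern class test of~\cite{KZ0,KZ}. We check that it applies in every genus $g\geq2$.

\subsubsection{Beyond the range of vanishing}

For $N\leq g$ and $p\leq-2$ there may still be states, but Theorem~\ref{thm:ch} need not count them. Put $s=g-N$ and $q=-p$. Define polynomials $h_k(x)$, equal to zero for $k<0$, and numbers $w_k$ by
$$
\sum_{k\geq0}h_k(x)z^k=(1-z)^{1-s}\exp\frac{xz}{1-z},\qquad
\det\bigl(h_{q+j-i}(x)\bigr)_{i,j=1}^s=\sum_{k\geq0}w_k\frac{x^k}{k!}.
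$$
For $s=0$ the determinant is~$1$.

\begin{theorem}[Overfilled states]\label{thm:over}
Let $C$ be a general curve, $1\leq N\leq g$ and $-b<p<0$. Then $V$ is locally free and
$$
\ch_m(V)=\sum_{k=0}^{g-m}\binom{g-m}{k}\,w_k\,(b+p)^{g-m-k}\;\frac{(-\theta)^m}{m!}.
$$
For $N=g$ this holds on every curve, and $V=0$ for $p\leq -b$.
\end{theorem}

For instance, take $g=4$, $N=b=3$ and $p=-2$. Then $V$ has rank~$10$, whereas $R_{3,4}=8$.

\subsubsection{What remains open}

The theorems give $\ch(V)$ for every curve and every flux when $N\geq g$. For $N<g$ and $b\geq2$ we do not compute it when $p\leq-b$, and for $N<\gon(C)$ we do not find the exact range of vanishing. We expect stability to hold on every smooth curve of genus $g\geq2$, but our proof gives it only on a general one.

\subsection{Notation}

\begin{itemize}
\item $J$ is the Jacobian of $C$, $\hat J$ its dual, and $\cP$ the Poincar\'e bundle;
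\item $\theta$ is the principal polarization of $J$, $\hat J$ or $\Pic^d(C)$, and $T$ is a line bundle on $J$ of class~$\theta$;
\item $z_0\in C$ is a base point, and $\sigma:S^NC\to J$ is the map $D\mapsto D-Nz_0$;
\item $X=z_0+S^{N-1}C$ is a divisor in $S^NC$; the bundle $\cO(X)$ restricts to $\cO(1)$ on the fibers of~$\sigma$, which are projective spaces;
\item $\cE_e$ is the Picard bundle on $\Pic^e(C)$, $e\geq 2g-1$, with fibers $H^0(C,L)$; its Chern character is $e-g+1-\theta$;
\item $\approx$ means isomorphic up to a translation and a twist by a line bundle with $c_1=0$. These operations change neither the Chern character nor stability.
\end{itemize}

\section{Fourier transforms (after S.~Mukai)}

Let $\Phi(K)=Rp_{2*}(p_1^*K\otimes\cP)$ be the Fourier transform from $J$ to $\hat J$. We use the following facts.

\begin{enumerate}
\item[(F1)] $\Phi$ is an equivalence of derived categories, with inverse
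$$
\Phi^{-1}(K)=Rp_{1*}\bigl(p_2^*(-1)^*K\otimes\cP\bigr)[g].
$$
In particular, $\Phi^{-1}$ takes a sheaf to a complex in degrees $\leq0$. On Chern characters $\Phi$ acts linearly and takes $\theta^k/k!$ to $(-\theta)^{g-k}/(g-k)!$. See~\cite{Mukai,Pol}.
\item[(F2)] The transform of an ample line bundle is a stable vector bundle \cite[Prop.~3.2]{Popa}.
\item[(F3)] On an elliptic curve, $\Phi$ takes semistable bundles of positive degree to semistable bundles, and $\Phi^{-1}$ takes semistable bundles of degree $\leq0$ to sheaves~\cite[Ch.~14]{Pol}.
\end{enumerate}

For $N\geq0$ and $p\in\Z$, define the complexes
$$
G_{N,p}=R\sigma_*\cO(pX),\qquad \bV_{N,p}(C)=\Phi(G_{N,p}\otimes T^b).
$$
Here $S^0C$ is a point, so that $\bV_{0,p}=\cO$.

\begin{lemma}\label{Lem:FM}
Under the identification $\Pic^d(C)\simeq\hat J$, we have $R\pi_*\L_b\approx\bV_{N,p}(C)$.
\end{lemma}

\paragraph{Proof.} The argument is that of~\cite[\S3]{KZ}. Fix $L$ and write $L=M^b(pz_0)$, where $\deg M=N+g-1$. Then $\L_b=\bM_1^b(pX)$. The fiber of $\bM_1$ at $D$ is $\det H^0(M|_D)$. Up to a constant line, this is the inverse of the determinant of the cohomology of the degree $g-1$ bundle $M(-D)$. Hence $\bM_1=\sigma^*T$ for a suitable~$T$.

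Twisting $L$ by $\alpha\in\Pic^0(C)=\Pic^0(J)$ twists $\L_b$ by $\sigma^*\alpha$. By the see-saw principle, the universal $\L_b$ is therefore $\cO(pX)\otimes\sigma^*T^b\otimes(\sigma\times1)^*\cP$, up to a line bundle from $\hat J$. Our normalization gives this line bundle $c_1=0$. Now apply the projection formula. \qed

\begin{lemma}\label{Lem:sheaf}
Let $A$ be a line bundle on $S^NC$ such that $\Phi(R\sigma_*A)$ is a sheaf in degree~$0$. Then $R^i\sigma_*A=0$ for $i\geq1$. If moreover $N\leq g$, the sheaf $\Phi(R\sigma_*A)$ is simple, that is, it has only scalar endomorphisms.
\end{lemma}

\paragraph{Proof.} The first claim follows from (F1). For $N\leq g$ the map $\sigma$ is birational onto its image, so $\sigma_*A$ is torsion-free of rank one on that image. Its endomorphisms form a finite-dimensional subalgebra of the function field, and this subalgebra must be~$\C$. \qed

The following three cases are explicit.

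\paragraph{The case $b=1$.} Taking anti-invariants in the K\"unneth formula gives
\begin{equation}\label{Eq:b1}
H^i(S^NC,\L_1)=\Lambda^{N-i}H^0(C,L)\otimes \Sym^iH^1(C,L).
\end{equation}
For $d\geq2g-1$ we get $V\approx\Lambda^N\cE_d$.

\paragraph{The case $N\geq2g-1$, $p\geq0$.} By Mattuck's theorem~\cite{Mattuck}, $S^NC$ is the bundle of lines in $\cE_N$, and $\cO(X)=\cO(1)$. Hence
\begin{equation}\label{Eq:Mattuck}
G_{N,p}\approx\Sym^p\cE_N^*.
\end{equation}

\paragraph{The case $N\geq g$, $p\leq0$.} The map $\sigma$ is surjective with connected fibers, so $\sigma_*\cO=\cO_J$. For $N=g$ it is birational and $X$ is the strict transform of a theta divisor~$\Theta$, so $\sigma_*\cO(pX)=\cO(p\Theta)$. Therefore
\begin{equation}\label{Eq:homog}
V\approx R^0\Phi(T^{b+p})\qquad\mbox{if }\ p=0,\ N\geq g\quad\mbox{or}\quad p\leq0,\ N=g.
\end{equation}
The right-hand side is zero for $b+p\leq0$. For $b+p>0$ it is a vector bundle with Chern character $(b+p)^g e^{-\theta/(b+p)}$. This proves Theorem~\ref{thm:over} for $N=g$.

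\section{The range of vanishing}

\paragraph{Proof of Theorem~\ref{thm:van}.} Part (i) follows from~\eqref{Eq:b1}, since a line bundle of degree $d$ with $H^1\neq0$ exists exactly when $d\leq2g-2$.

\paragraph{Sufficiency.} Consider $K=\Phi(G_{N,p}\otimes T)$. By Lemma~\ref{Lem:FM}, this is $R\pi_*\L_1$ in degree $d_1=N+g-1+p$. We claim that its cohomology sheaves satisfy
\begin{equation}\label{Eq:supp}
\dim{\rm Supp}\,\mathcal H^j(K)\leq g-j\qquad\mbox{whenever }\mathcal H^j(K)\neq0 .
\end{equation}
This is clear for $j=0$, and the sheaf vanishes for $j>N$. For $1\leq j\leq N$, Equation~\eqref{Eq:b1} shows that it is supported on the line bundles $K_C(-D)$, where $D$ is effective of degree $2g-2-d_1=g-1-N-p$. If $p\geq g-N$, this locus is empty. If $p\geq-1$, its dimension is at most $g-N\leq g-j$. The claim follows.

Let $\alpha\in\Pic^0(J)$. Since $b\geq2$, the line bundle $A=T^{b-1}\otimes\alpha$ is ample. By (F1) and (F2), we have $A=Rp_{1*}(p_2^*W\otimes\cP)[g]$ for a vector bundle $W$ on~$\hat J$. The projection formula gives
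$$
H^i(J,\,G_{N,p}\otimes T^b\otimes\alpha)=H^{i+g}(\hat J,\,K\otimes W).
$$
By~\eqref{Eq:supp}, the groups $H^a(\mathcal H^j(K)\otimes W)$ vanish for $a+j>g$. So the right-hand side is zero for $i\geq1$. As $\alpha$ varies, the left-hand side runs through all the groups $H^i(S^NC,\L_b)$.

\paragraph{Necessity.} Let $N\geq\gon(C)$ and $n=\max(1,N-g)$. Then $\sigma$ has a fiber $\P^n$. For $N>g$, take a general fiber. For $N\leq g$, start with a pencil of minimal degree, which is complete, and add general points until the degree is~$N$. Adding a general point to a special divisor does not change $h^0$, so we obtain a fiber~$\P^1$.

The neighboring fibers have dimension at most~$n$, so $R^n\sigma_*$ is right exact there. Thus $R^n\sigma_*\cO(pX)$ surjects onto $H^n(\P^n,\cO(p))$, which is nonzero for $p<-n$. By Lemma~\ref{Lem:sheaf}, vanishing fails for these~$p$. \qed

\begin{remark}\label{Rem:gon}
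If $N<\gon(C)$, then $\sigma$ is injective and $\sigma^*T$ is ample. By Kodaira's theorem, vanishing then holds for any given~$p$ once $b$ is large.
\end{remark}

\section{Pinching off a handle}

\subsection{The limit of the Laughlin bundle}\label{Ssec:limit}

Let $C_0=C'\cup E$ be the union of a smooth curve $C'$ of genus $g-1$ and an elliptic curve~$E$, meeting at a node~$x$. Let $\cC\to B$ be a flat projective family over a smooth curve, with fiber $C_0$ over $0\in B$ and smooth fibers $C_t$ elsewhere. Suppose that it has a section $z_0$ through a point of $C'\setminus\{x\}$. For $g=1$ we take the blow-up of $E\times B$ at a point.

We recall the standard properties of such a family of curves of compact type, see for example~\cite{Hain}. The Jacobians form a principally polarized abelian scheme $\cJ\to B$. Its central fiber is $J'\times E$, with polarization $\theta'+\theta_E$. The Abel--Jacobi maps extend to a morphism $\cC\to\cJ$, given on $C_0$ by
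$$
z\mapsto(z-z_0,\,0)\quad\mbox{on }C',\qquad z\mapsto(x-z_0,\,z-x)\quad\mbox{on }E.
$$
After a finite base change, the polarization is represented by a line bundle $\mathcal T$ on~$\cJ$.

Let $U=\bV_{1,-1}(E)$. This is the transform of a line bundle of degree $b-1$ on~$E$, so $\ch(U)=b-1-\theta_E$. For $b\geq2$ it is a stable bundle with $\nu(U)=1/(b-1)$.

\begin{proposition}\label{Prop:limit}
For $N\geq1$ and $p\in\Z$, there is a perfect complex $\cV$ on $\hat\cJ$ that restricts to $\bV_{N,p}(C_t)$ for $t\neq0$. Its restriction to $\hat J'\times\hat E$ fits in an exact triangle
\begin{equation}\label{Eq:triangle}
V_-\boxtimes U\longrightarrow\cV_0\longrightarrow V_+\boxtimes\cO,
\end{equation}
where $V_-\approx\bV_{N-1,p}(C')$ and $V_+\approx\bV_{N,p}(C')$.
\end{proposition}

\paragraph{Proof.} Let $\cC^N$ be the $N$th fiber power over $B$, let $a:\cC^N\to\cJ$ be the sum of the Abel--Jacobi maps, and put $A=\cO_\cC(pz_0)$. With $\pi:\cC^N\times_B\hat\cJ\to\hat\cJ$ the projection, set
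$$
\cV=\Bigl[R\pi_*\bigl(A^{\boxtimes N}\otimes a^*\mathcal T^b\otimes(a\times1)^*\cP\bigr)\Bigr]^{S_N}.
$$
The map $\pi$ is flat and projective, and the invariants form a direct summand. Hence $\cV$ is perfect and commutes with base change. For $t\neq0$, the bundle $A^{\boxtimes N}$ descends to $\cO(pX)$ on $S^NC_t$, which gives the first statement.

On $C_0$ there is an exact sequence
$$
0\to\cO_E(-x)\to A\to\cO_{C'}(pz_0)\to0 .
$$
It induces an $S_N$-invariant decreasing filtration on $A^{\boxtimes N}$. The $n$th graded piece is induced from the $S_{N-n}\times S_n$-equivariant sheaf
$$
\cO_{C'}(pz_0)^{\boxtimes (N-n)}\boxtimes\cO_E(-x)^{\boxtimes n}.
$$
On $(C')^{N-n}\times E^n$, the map $a$ is the product of the two summation maps, up to a translation of~$J'$. The bundles $\mathcal T$ and $\cP$ are exterior products on the central fiber. By the K\"unneth formula, the $n$th piece therefore contributes
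$$
\approx\ \bV_{N-n,p}(C')\boxtimes\bV_{n,-1}(E).
$$
For $n\geq2$, the map $S^nE\to E$ is a $\P^{n-1}$-bundle and $\cO(-X)$ is $\cO(-1)$ on its fibers. Thus $\bV_{n,-1}(E)=0$, and only $n=1$ and $n=0$ remain. \qed

\subsection{The Chern character}

\paragraph{Proof of Theorem~\ref{thm:ch}.} Put $u=1+(b-1)z$. The theorem is equivalent to
\begin{equation}\label{Eq:gen}
\sum_{N\geq0}z^N\,\ch\,\bV_{N,p}(C)=\frac{u^g}{(1-z)^{p+1}}\,\exp\left(-\frac{z\theta}{u}\right).
\end{equation}
We use induction on $g$. For $g=0$ the identity says that $\chi(\P^N,\cO(p))=\binom{N+p}N$. Both sides are locally constant in families and the moduli space of curves is connected. So in genus $g\geq1$ we may compute on the central fiber of $\hat\cJ$. By~\eqref{Eq:triangle}, the series for $C$ is the series for $C'$ multiplied by
$$
1+z\,\ch(U)=u-z\theta_E=u\exp(-z\theta_E/u),
$$
where we used $\theta_E^2=0$. Since $\theta=\theta'+\theta_E$, we get~\eqref{Eq:gen}. \qed

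\subsection{Comparing the conductances}

Let $b\geq2$ and $p\geq-1$. Then $R_{N,g}>0$ for all $N\geq0$, except when $p=-1$ and $N>g$. The conductance of a nonzero Laughlin bundle is
$$
\nu_{N,g}=R_{N-1,g-1}/R_{N,g}.
$$
From~\eqref{Eq:R} we have $R_{N,g}=(b-1)R_{N-1,g-1}+R_{N,g-1}$. Suppose that $g\geq2$, $N\geq1$ and $R_{N,g-1}\neq0$. Let
$$
\tau=(b-1)R_{N-1,g-1}/R_{N,g}\in(0,1)
$$
be the share of $V_-\boxtimes U$ in the rank of $\cV_0$. Applying the recursion to $R_{N-1,g-1}$, we find
\begin{equation}\label{Eq:two}
\nu_{N,g}=\frac{\tau}{b-1}=\tau\,\nu_{N-1,g-1}+(1-\tau)\,\nu_{N,g-1}.
\end{equation}

\begin{lemma}\label{Lem:mono}
Let $g,N\geq1$. If $p\geq1$ or $N\leq g$, then $\nu_{N-1,g}<\nu_{N,g}$.
\end{lemma}

\paragraph{Proof.} For $p=-1$ we have $\nu_{N,g}=N/(g(b-1))$. For $p\geq0$ we prove the lemma, together with the weak inequality for all~$N$, by induction on~$g$. The case $N=1$ is clear, as $\nu_{0,g}=0$. The case $g=1$ follows from $\nu_{N,1}=N/(bN+p)$. For $g,N\geq2$, Equation~\eqref{Eq:two} and the induction hypothesis give
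$$
\nu_{N-1,g}\leq\nu_{N-1,g-1}\leq\nu_{N,g}.
$$
The first inequality is strict if $\nu_{N-2,g-1}<\nu_{N-1,g-1}$, which holds when $p\geq1$ or $N-1\leq g-1$. \qed

\section{Stability}

Stability is an open condition, but we will not try to show that $\cV_0$ is stable for $\theta'+\theta_E$. On a very general Jacobian, the first Chern class of any subsheaf is a multiple of~$\theta$. The conductance of its limit can then be measured along either factor of $\hat J'\times\hat E$, and we may use whichever bound is better. Testing stability on a special fiber with a different polarization is a familiar device for K3 surfaces, see~\cite{OG}.

\begin{example}
Take $g=2$, $N=b=3$ and $p=2$. Then $V$ has rank $46$ and $\nu(V)=6/23$, while $\nu(V_-)=1/4$ and $\nu(V_+)=3/11$. Suppose that a share $\phi$ of the limit of a subsheaf $F$ lies in $V_-\boxtimes U$. The two measurements will give
$$
\nu(F)\geq\frac\phi2,\qquad \nu(F)\geq\frac\phi4+\frac{3(1-\phi)}{11}.
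$$
The first bound increases with $\phi$ and the second one decreases. They meet at the value $6/23$.
\end{example}

In genus one the Laughlin bundles are in general only semistable. To obtain strict inequalities in genus two, we need a lemma on Picard bundles.

\subsection{Powers of Picard bundles}

\begin{lemma}\label{Lem:hol}
Let $C$ be any curve of genus $g\geq2$ and let $e\geq2g-1$. All nonzero symmetric and exterior powers of $\cE_e$ are stable.
\end{lemma}

\paragraph{Proof.} We use the argument known as Larsen's alternative~\cite{Katz}. The bundle $\cE_e$ has rank $n\geq2$ and is stable~\cite{Kempf,EL}. Let $H\subset U(n)$ be the closure of the holonomy group of its Hermite--Einstein connection.

By the K\"unneth formula, $\Sym^2\cE_e$ and $\Lambda^2\cE_e$ have the form $\Phi(R\sigma_*A)$ for line bundles $A$ on $S^2C$. By Lemma~\ref{Lem:sheaf} they are simple. Parallel endomorphisms are holomorphic, so $\Sym^2\C^n$ and $\Lambda^2\C^n$ are irreducible representations of~$H$. Their dimensions differ, hence
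$$
\dim{\rm End}_H(\mathfrak{gl}_n)=\dim{\rm End}_H(\C^n\otimes\C^n)=2 .
$$
Thus $\mathfrak{sl}_n$ is irreducible under~$H$. The projection of ${\rm Lie}(H)\otimes\C$ to $\mathfrak{sl}_n$ is a subrepresentation. If it were zero, the curvature would be scalar and we would have $n-\theta=ne^{-\theta/n}$, which is false for $g\geq2$. So the projection is onto, and all symmetric and exterior powers of $\C^n$ are irreducible under~$H$.

The corresponding bundles are Hermite--Einstein, hence parallel direct sums of stable bundles~\cite[Ch.~V, \S8]{Kob}. By irreducibility there is only one summand. \qed

\subsection{Induction on the genus}

\paragraph{Proof of Theorem~\ref{thm:stab}.} We first show that $V$ is simple on every curve. For $N\leq g$ this is Lemma~\ref{Lem:sheaf}. For $N>g$ we have $p\geq0$. By (F1), the algebra ${\rm End}(V)={\rm End}(G_{N,p})$ does not depend on~$b$. For $b=1$ the bundle is $\Lambda^N\cE_{N+g-1+p}$, which is stable, hence simple.

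We prove stability by induction on~$g$, for all $N$ at once. In genus one, every nonzero Laughlin bundle with $p\geq-1$ is semistable. For $p\geq0$ this follows from~\eqref{Eq:Mattuck} and (F3), since symmetric powers of semistable bundles are semistable. For $p=-1$ only $N\leq1$ occurs. Moreover, for $N\leq1$ the bundle is $\cO$ or the transform of an ample line bundle, so it is stable.

Now let $g\geq2$. In the cases~\eqref{Eq:flat}, the bundle $V$ is stable by~\eqref{Eq:homog} and (F2). We may therefore assume that
\begin{equation}\label{Eq:rest}
p\geq1\qquad\mbox{or}\qquad N\leq g-1 .
\end{equation}

\paragraph{Step 1: the family.} Take $C'$ general of genus $g-1$. By Theorem~\ref{thm:van} and~\eqref{Eq:rest}, both $V_-$ and $V_+$ are nonzero vector bundles. By the induction hypothesis they are semistable, and $V_-$ is stable unless $g=2$ and $N\geq3$. By Lemma~\ref{Lem:mono}, their conductances satisfy
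$$
\nu_-<\nu_+ .
$$

A very general Jacobian has N\'eron--Severi group $\Z\theta$. In an irreducible \'etale chart of the moduli stack of pointed stable curves, join $(C_0,z_0)$ to a curve with this property by an irreducible curve. Normalize it and remove the other singular fibers. We obtain a family as in Section~\ref{Ssec:limit}. N\'eron--Severi groups inject under specialization, so the geometric generic fiber of $\hat\cJ$ also has N\'eron--Severi group~$\Z\theta$. The complex $\cV$ restricts to a vector bundle on every fiber. Hence it is a vector bundle, and~\eqref{Eq:triangle} is a short exact sequence.

By openness of stability~\cite{Mar} and irreducibility of the moduli space of curves, it suffices to show that $\cV$ is stable on the geometric generic fiber. Suppose not. After a finite base change, the generic fiber has a saturated subsheaf $F$ with
$$
\lambda:=\frac{\rk F}{\rk V}\in(0,1),\qquad \nu(F)\leq\nu(V).
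$$
Extend $F$ to a saturated subsheaf $\cF\subset\cV$. The quotient is flat over~$B$, so the restriction $F_0$ of $\cF$ to the central fiber is a subsheaf of~$\cV_0$. Since $c_1(F)$ is a multiple of $\theta$,
\begin{equation}\label{Eq:c1F}
c_1(F_0)=-\rk F\cdot\nu(F)\,(\theta'+\theta_E).
\end{equation}

\paragraph{Step 2: two bounds.} Let $F_-=F_0\cap(V_-\boxtimes U)$, let $F_+$ be the image of $F_0$ in $V_+\boxtimes\cO$, and put $\phi=\rk F_-/\rk F$.

On a general fiber ${\rm point}\times\hat E$, the sheaves $F_-$ and $F_+$ lie in direct sums of copies of $U$ and of $\cO$ respectively. These sums are semistable, so~\eqref{Eq:c1F} gives
\begin{equation}\label{Eq:boundE}
\nu(F)\geq\frac{\phi}{b-1}.
\end{equation}
On a general fiber $\hat J'\times{\rm point}$, they lie in the semistable bundles $V_-^{\oplus(b-1)}$ and $V_+$. So~\eqref{Eq:c1F} also gives
\begin{equation}\label{Eq:boundJ}
\nu(F)\geq\phi\,\nu_-+(1-\phi)\,\nu_+ .
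\end{equation}
By~\eqref{Eq:two}, both right-hand sides equal $\nu(V)$ at $\phi=\tau$. The first is strictly increasing in $\phi$ and the second is strictly decreasing. As $\nu(F)\leq\nu(V)$, we must have $\phi=\tau$, and all the semistability inequalities just used are equalities.

\paragraph{Step 3: the case of equality.} Over the generic point of $\hat J'$, the sheaf $F_-$ is a subsheaf of the same slope in a direct sum of copies of the stable bundle~$U$. It is therefore the tensor product of $U$ with a subspace of the generic fiber of~$V_-$. The same applies to $F_+$, with $\cO$ in place of~$U$. So there are saturated subsheaves $S_\pm\subset V_\pm$ and inclusions of sheaves of equal rank
\begin{equation}\label{Eq:S}
F_-\subset S_-\boxtimes U,\qquad F_+\subset S_+\boxtimes\cO .
\end{equation}
Since $\phi=\tau$, we have $\rk S_\pm=\lambda\rk V_\pm$. Equality in~\eqref{Eq:boundJ} gives $\nu(S_\pm)\leq\nu_\pm$, and hence $\nu(S_\pm)=\nu_\pm$. If $V_-$ is stable, this is a contradiction.

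\paragraph{Step 4: genus two.} It remains to treat $g=2$, $N\geq3$, where $p\geq1$ by~\eqref{Eq:rest}. Now $\hat J'$ is an elliptic curve. Thus $S_\pm$ are subbundles, and $\ch(S_\pm)=\lambda\,\ch(V_\pm)$.

We first show that $\cF$ is a subbundle. The cokernels of the inclusions~\eqref{Eq:S} are torsion sheaves whose first Chern classes have degree zero along both factors. So they are supported on a finite set~$Z$. Outside~$Z$, the sheaf $F_0$ is the subbundle defined by a lift of $S_+\boxtimes\cO$ to the vector bundle $\cV_0/(S_-\boxtimes U)$. By Hartogs' theorem the lift extends over~$Z$, and it defines a subbundle $\overline F_0\subset\cV_0$.

By flatness of $\cV/\cF$, the sheaf $\cF$ is a subbundle at the points of the central fiber outside~$Z$. Consider the Pl\"ucker map $\det\cF\to\Lambda^{\rk F}\cV$ on the smooth threefold~$\hat\cJ$. Its restriction to the central fiber agrees with the Pl\"ucker map of $\overline F_0$ outside~$Z$, hence everywhere. So it vanishes nowhere on that fiber. After shrinking $B$, the saturated sheaf $\cF$ is therefore a subbundle, and $F_0=\overline F_0$. In particular,
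$$
\ch(\cF_t)=\lambda\,\ch(\cV_t)\qquad\mbox{for all }t.
$$

The bundles $S_\pm$, $V_\pm/S_\pm$, $U$ and $\cO$ are semistable of degree $\leq0$ on elliptic curves. By (F3) and the K\"unneth formula, $\Phi^{-1}(F_0)$ and $\Phi^{-1}(\cV_0/F_0)$ are sheaves. The relative Fourier transform commutes with restriction to fibers. By Nakayama's lemma, $\Phi^{-1}(\cF_t)$ and $\Phi^{-1}(\cV_t/\cF_t)$ are then sheaves for all $t$ near~$0$. For such a $t\neq0$, Equation~\eqref{Eq:Mattuck} gives an inclusion
$$
\Phi^{-1}(\cF_t)\subset\Phi^{-1}(\cV_t)\approx\Sym^p\cE_N^*\otimes T^b .
$$
The Chern character of the subsheaf is $\lambda$ times that of the ambient bundle. It thus has smaller rank and the same slope, which contradicts Lemma~\ref{Lem:hol}. \qed

\paragraph{Proof of Corollary~\ref{Cor:flat}.} The first statement follows from Theorem~\ref{thm:stab} and~\cite{UY}.

A projectively flat bundle satisfies $2\,\ch_0\,\ch_2=\ch_1^2$. By Theorem~\ref{thm:ch}, for $V$ this means $\nu_{N,g}=\nu_{N-1,g-1}$. Under~\eqref{Eq:rest}, this is excluded by~\eqref{Eq:two} and Lemma~\ref{Lem:mono}.

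In the remaining cases~\eqref{Eq:flat}, Equation~\eqref{Eq:homog} and (F2) show that, on every curve, $V$ is stable and satisfies $2\,\ch_0\,\ch_2=\ch_1^2$. This is the equality case of the Bogomolov--L\"ubke inequality, so the Hermite--Einstein connection is projectively flat~\cite[Ch.~IV, \S4]{Kob}. \qed

\section{Overfilled states}

To prove Theorem~\ref{thm:over}, we replace $S^NC$ by a birational model on which the higher cohomology disappears. The model is given by residuation $D\mapsto K_C(-D)$. Mustopa used it in~\cite{Mus} to study the effective cone of $S^NC$.

\begin{lemma}\label{Lem:tensor}
Let $e\geq2g-1$, $n\geq0$, and let $A$ be an ample line bundle on $\Pic^e(C)$. Then $H^i((\cE_e^*)^{\otimes n}\otimes A)=0$ for $i\geq1$.
\end{lemma}

\paragraph{Proof.} Let $L$ be the universal line bundle on $C\times\Pic^e(C)$. By relative Serre duality and the K\"unneth formula, the group equals
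$$
H^{i+n}\bigl(C^n\times\Pic^e(C),\,(K_C\otimes L^{-1})^{\boxtimes n}\otimes A\bigr).
$$
This line bundle is ample on the fibers of the projection to $C^n$, which are abelian varieties. So it has no higher direct images, and its cohomology vanishes above degree~$n$. \qed

\paragraph{Proof of Theorem~\ref{thm:over}.} The case $N=g$ was settled by~\eqref{Eq:homog}. Let $s=g-N\geq1$ and $q=-p$, so that $1\leq q<b$.

\paragraph{The model.} Identify $J$ with $\Pic^{2g-2-N}(C)$ so that $\sigma(D)=K_C(-D)$. Let $\cM$ be the universal line bundle on $C\times J$ that is trivial on $z_0\times J$. Choose a large number $\ell$ of distinct points $x_i\in C$. The cohomology of $\cM$ along $C$ is computed by the evaluation map $K^0\to K^1$ of $\cM(\sum x_i)$ at these points. Here $K^0$ is a Picard bundle of rank $\ell+s-1$, and $K^1$ is a sum of $\ell$ line bundles with $c_1=0$.

Let $\rho:{\rm Gr}(s,K^0)\to J$ be the Grassmann bundle, $S$ its tautological subbundle, and $Y$ the zero scheme of $S\to\rho^*K^1$. This is the variety of linear series $G^{s-1}_{2g-2-N}(C)$. We use the Brill--Noether and Gieseker--Petri theorems~\cite[Ch.~V]{ACGH}. For a general curve they say that $Y$ is smooth of the expected dimension~$N$, and that the locus $h^0=s+r$ in $J$ has dimension at most $g-(r+1)(s+r)$.

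Over this locus, the fibers of $Y$ and of $S^NC$ have dimensions $rs$ and~$r$. So its preimages have dimensions at most $N-r(r+1)$ and $N-r(r+s)$. For $r\geq1$ both have codimension at least two. Over the locus $r=0$, the map $D\mapsto H^0(K_C(-D))$ is a bijective morphism between smooth varieties, so it identifies $S^NC$ with $Y$ there.

On this common open set, the pull-back of $\cM$ is $K_C(-\mathcal D)\otimes\cO(X)$, where $\mathcal D$ is the universal divisor. Hence $S(-X)$ is the kernel of the surjection $H^0(K_C)\to H^0(K_C|_D)$. The determinant of the target is the bundle $\L_1$ for $L=K_C$. By the proof of Lemma~\ref{Lem:FM}, it equals $\sigma^*T\otimes\cO((s-1)X)$ for a suitable~$T$. Thus $\det S^*=\sigma^*T\otimes\cO(-X)$. Sections extend over subsets of codimension two, so
\begin{equation}\label{Eq:model}
\sigma_*\cO(pX)\otimes T^b=Q\otimes T^{b-q},\qquad Q:=\rho_*\bigl((\det S^*)^q|_Y\bigr).
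\end{equation}

\paragraph{A resolution of $Q$.} Write $\Sigma^\mu$ for the Schur functors. The Koszul complex of $Y$ resolves $(\det S^*)^q|_Y$. By Cauchy's formula, its $j$th term is
$$
\bigoplus_{|\mu|=j}\Sigma^{(q-\mu_s,\dots,q-\mu_1)}S^*\otimes\Sigma^{\mu'}K^{1*}.
$$
Here $\mu$ has at most $s$ rows and at most $\ell$ columns, and $\mu'$ is its transpose.

The quotient $K^0/S$ has rank $\ell-1$. For a weight $\kappa$ with $\kappa_1\geq\dots\geq\kappa_s\geq1-\ell$, Bott's theorem~\cite[Ch.~4]{Wey} says that $R\rho_*\Sigma^\kappa S^*$ is $\Sigma^\kappa K^{0*}$ in degree~$0$ if $\kappa_s\geq0$, and is zero otherwise. It applies to all our terms, because $q-\mu_1\geq1-\ell$. Pushing forward, we obtain a finite left resolution of $Q$ with terms
$$
\bigoplus_{\mu\subset(q^s),\ |\mu|=j}\Sigma^{(q^s)/\mu}K^{0*}\otimes\Sigma^{\mu'}K^{1*}.
$$
By Lemma~\ref{Lem:tensor}, these terms have no higher cohomology after any ample twist. The same is then true of~$Q$. Since $b-q\geq1$, Equation~\eqref{Eq:model} shows that $V\approx\Phi(Q\otimes T^{b-q})$, and that this is a vector bundle.

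\paragraph{The Chern character.} The alternating sum of the terms of the resolution is the Schur function of shape $(q^s)$ evaluated on the virtual bundle $K^{0*}-K^{1*}$. The Chern character of this virtual bundle is $s-1+\theta$. The Chern characters of its symmetric powers therefore have the generating series
$$
\exp\sum_{j\geq1}\frac{z^j}{j}\,(s-1+j\theta)=\sum_{k\geq0}h_k(\theta)z^k .
$$
By the Jacobi--Trudi identity, $\ch(Q)=\det(h_{q+j-i}(\theta))=\sum_kw_k\theta^k/k!$. Hence
$$
\ch(Q\otimes T^{b+p})=\sum_{n=0}^g\frac{\theta^n}{n!}\sum_{k=0}^n\binom nkw_k\,(b+p)^{n-k}.
$$
Applying (F1) with $n=g-m$ gives the theorem. \qed

\begin{thebibliography}{99}

\bibitem{AD} M.~Abad Aldonza, F.~Dupont, {\em Chern classes of the multilayer fractional quantum Hall bundle on Riemann surfaces}, arXiv:2509.17515.

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths, J.~Harris, {\em Geometry of algebraic curves}, vol.~I, Springer, 1985.

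\bibitem{BEL} A.~Bertram, L.~Ein, R.~Lazarsfeld, {\em Surjectivity of Gaussian maps for line bundles of large degree on curves}, in: Lecture Notes in Math. 1479, Springer, 1991.

\bibitem{DK} F.~Dupont, S.~Klevtsov, {\em Chern classes of Laughlin bundles on the quasihole moduli space}, arXiv:2605.18089.

\bibitem{EL} L.~Ein, R.~Lazarsfeld, {\em Stability and restrictions of Picard bundles, with an application to the normal bundles of elliptic curves}, in: Complex projective geometry, Cambridge Univ. Press, 1992.

\bibitem{ENP} L.~Ein, W.~Niu, J.~Park, {\em Singularities and syzygies of secant varieties of nonsingular projective curves}, Invent. Math. 222 (2020).

\bibitem{Eum} K.~Eum, {\em Moore--Read construction and explicit monodromies of Laughlin states on Riemann surfaces}, arXiv:2608.19619.

\bibitem{Hain} R.~Hain, {\em Normal functions and the geometry of moduli spaces of curves}, in: Handbook of moduli, vol.~I, International Press, 2013.

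\bibitem{Katz} N.~Katz, {\em Larsen's alternative, moments, and the monodromy of Lefschetz pencils}, in: Contributions to automorphic forms, geometry, and number theory, Johns Hopkins Univ. Press, 2004.

\bibitem{Kempf} G.~Kempf, {\em Rank $g$ Picard bundles are stable}, Amer. J. Math. 112 (1990).

\bibitem{KZ0} S.~Klevtsov, D.~Zvonkine, {\em Geometric test for topological states of matter}, Phys. Rev. Lett. 128 (2022), arXiv:2105.00989.

\bibitem{KZ} S.~Klevtsov, D.~Zvonkine, {\em The Chern character of the Laughlin vector bundle in the Fractional Quantum Hall Effect}, arXiv:2506.20363.

\bibitem{Kob} S.~Kobayashi, {\em Differential geometry of complex vector bundles}, Princeton Univ. Press, 1987.

\bibitem{Lau} R.~B.~Laughlin, {\em Anomalous quantum Hall effect: an incompressible quantum fluid with fractionally charged excitations}, Phys. Rev. Lett. 50 (1983).

\bibitem{Mar} M.~Maruyama, {\em Openness of a family of torsion free sheaves}, J. Math. Kyoto Univ. 16 (1976).

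\bibitem{Mattuck} A.~Mattuck, {\em Symmetric products and Jacobians}, Amer. J. Math. 83 (1961).

\bibitem{Mukai} S.~Mukai, {\em Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981).

\bibitem{Mus} Y.~Mustopa, {\em Residuation of linear series and the effective cone of $C_d$}, Amer. J. Math. 133 (2011).

\bibitem{OG} K.~O'Grady, {\em The weight-two Hodge structure of moduli spaces of sheaves on a K3 surface}, J. Algebraic Geom. 6 (1997).

\bibitem{PP} G.~Pareschi, M.~Popa, {\em Regularity on abelian varieties III: relationship with generic vanishing and applications}, in: Clay Math. Proc. 14, AMS, 2011.

\bibitem{Pol} A.~Polishchuk, {\em Abelian varieties, theta functions and the Fourier transform}, Cambridge Univ. Press, 2003.

\bibitem{Popa} M.~Popa, {\em Verlinde bundles and generalized theta linear series}, Trans. Amer. Math. Soc. 354 (2002), arXiv:math/0002017.

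\bibitem{UY} K.~Uhlenbeck, S.-T.~Yau, {\em On the existence of Hermitian-Yang-Mills connections in stable vector bundles}, Comm. Pure Appl. Math. 39 (1986).

\bibitem{WN} X.-G.~Wen, Q.~Niu, {\em Ground-state degeneracy of the fractional quantum Hall states in the presence of a random potential and on high-genus Riemann surfaces}, Phys. Rev. B 41 (1990).

\bibitem{WZ} X.-G.~Wen, A.~Zee, {\em Shift and spin vector: new topological quantum numbers for the Hall fluids}, Phys. Rev. Lett. 69 (1992).

\bibitem{Wey} J.~Weyman, {\em Cohomology of vector bundles and syzygies}, Cambridge Univ. Press, 2003.

\end{thebibliography}
\end{document}
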